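\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\til}{\tilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Dl}{\Delta}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{stmt}[1]{\begin{quote}{\bf (#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{Existence and uniqueness of Lagrangians for the lattice modified and Schwarzian hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local Lagrangians, on stencils of any size and with meromorphic Hessian, of the $N$-component lattice modified and Schwarzian Gel'fand-Dikii systems. For the modified system the Lagrangian of Atkinson, Lobb and Nijhoff is unique up to a constant factor and trivial terms. For the Schwarzian system with $N\geq2$ every Lagrangian in the original variables is trivial. The obstruction disappears when potentials are adjoined: we then obtain a non-trivial Lagrangian with the closure property for the whole Schwarzian hierarchy, including its matrix-valued version.
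\end{abstract}

\section{Introduction}
The lattice Schwarzian Korteweg-de Vries (KdV) equation \cite{NC} prescribes the cross-ratio of the four values of a field $z=z(l,m)$ around each plaquette:
\be\label{cr}
 \frac{(\til z-z)(\hat{\til z}-\hat z)}{(\hat z-z)(\hat{\til z}-\til z)}=\frac{q^2}{p^2}.
\ee
Here $\til z=T_pz=z(l+1,m)$ and $\hat z=T_qz=z(l,m+1)$, and we write $\Dl_p=T_p-1$, $\Dl_q=T_q-1$. A B\"acklund transformation links (\ref{cr}) to the lattice modified KdV equation. Both equations have Lagrangians \cite{ABS}, and these satisfy the closure relation of Lobb and Nijhoff \cite{LN09}.

At the next level are the lattice modified \cite{NPCQ} and Schwarzian \cite{N97,XN} Boussinesq equations. Atkinson, Lobb and Nijhoff \cite{ALN}, following \cite{Atk}, placed them in two hierarchies of $N$-component quad systems. Their main result is a dilogarithmic Lagrangian with the closure property for the modified hierarchy. They expected the Schwarzian hierarchy to have a Lagrangian too, and left this open.

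Both hierarchies have since been extended to non-commuting fields, by Doliwa \cite{Dol} and Kassotakis \cite{Kas}. On the variational side, Nijhoff and Zhang \cite{NZ} adapted the Lagrangians of \cite{LN10} to the extended lattice Boussinesq system, and noted in 2024 that none was known for the Schwarzian variants. Richardson and Vermeeren \cite{RV} gave 2-forms whose variational equations are equivalent to the scalar quad equations of \cite{ABS}. Recently Nijhoff, Peng, Zhang and Zhang \cite{NPZZ} lifted the Schwarzian Boussinesq equation to a ${\rm PGL}(3)$-invariant lattice system, and found a Lagrangian for an associated system of differential equations.

This paper answers the question of \cite{ALN} for all $N$, in two parts. First, the Schwarzian hierarchy, with matrix fields of any size, has a Lagrangian with the closure property once certain potentials are adjoined. Second, one cannot do without potentials: in the scalar case with $N\geq2$, every Lagrangian in the original fields is trivial, however large its stencil. The argument behind the second part also sharpens the main result of \cite{ALN} from existence to uniqueness. Explicit dependence on $l,m$ is allowed in the classification, and the only regularity assumption is that the Hessian of the action is meromorphic at the simplest solution.

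Section \ref{sys} sets up the systems, the potentials and the plane waves. Section \ref{lag} gives the new Lagrangian (statement A) and Section \ref{clo} its closure relation (statement B). The classification (statement C) is proved in Section \ref{cla}, and Section \ref{rem} discusses its scope.

\section{The system}\label{sys}
Throughout, $N\geq1$, $M=N+1$, and $p,q$ are non-zero complex numbers with $p^M\neq q^M$. We put $\alpha=p^{-M}$ and $\beta=q^{-M}$. Both hierarchies come from the following equations for edge variables $a_n,b_n$, with $n$ taken modulo $M$:
\begin{subequations}
\begin{align}
 a_n+\til b_n&=b_n+\hat a_n,\label{add}\\
 a_{n+1}\til b_n&=b_{n+1}\hat a_n,\label{mul}\\
 a_N\cdots a_1a_0&=\alpha,\qquad b_N\cdots b_1b_0=\beta.\label{prod}
\end{align}
\end{subequations}

The \emph{modified system} of \cite{ALN} has scalar fields $v_1,\dots,v_N$, with $v_0=v_M=1$, and reads
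\be\label{mod}
 f_0=f_1=\dots=f_N,\qquad f_n=\frac{p\hat v_n\til v_{n+1}-q\til v_n\hat v_{n+1}}{\hat{\til v}_nv_{n+1}}.
\ee
The substitution
\be\label{modu}
 u_n=\ln(v_{n+1}/v_n),\qquad pa_n=e^{u_n-\til u_{n-1}},\qquad qb_n=e^{u_n-\hat u_{n-1}}
\ee
solves (\ref{mul}) and (\ref{prod}). It turns (\ref{add}) into (\ref{mod}), because $(\hat a_n-\til b_n)/(a_n-b_n)=f_n/f_{n-1}$.

The \emph{Schwarzian system} has fields $z_1,\dots,z_N$. One puts
\be\label{schz}
 a_n=\til z_n-z_n,\qquad b_n=\hat z_n-z_n,\qquad n\in\{1,\dots,N\},
\ee
defines $a_0,b_0$ by (\ref{prod}), and imposes (\ref{mul}) for $n\in\{1,\dots,N\}$. For scalar fields this is the system in the last section of \cite{ALN}, and $N=1$ gives (\ref{cr}). With the order of factors shown, the $z_n$ may also be $d\times d$ matrices (cf. \cite{Kas}). The $a_n,b_n$ are always assumed invertible.

\subsection{Potentials}\label{pot}
Take a solution of the Schwarzian system, with any $d$. Let $E_1,\dots,E_M$ be the block columns, of width $d$, of the identity matrix of size $Md$, and put
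\[
 A=\sum_{n=1}^NE_{n+1}a_nE_n^T,\qquad B=\sum_{n=1}^NE_{n+1}b_nE_n^T .
\]
Given (\ref{schz}), equations (\ref{mul}) for $1\leq n<N$ are equivalent to $(1+A)(1+\til B)=(1+B)(1+\hat A)$. So there is a block lower unitriangular matrix $g$ with
\be\label{g}
 \til g=g(1+A),\qquad \hat g=g(1+B),\qquad g_{n+1,n}=z_n .
\ee
The $N(N-1)/2$ blocks below the subdiagonal are the potentials. They are fixed by their values at one site. Define
\be\label{xy}
 x=gE_1,\qquad y=E_M^Tg^{-1},
\ee
and call $(x,y)$ a \emph{lift} of the solution. From (\ref{g}) and (\ref{prod}),
\be\label{inc}
 y\,T_p^jx=0,\qquad j\in\{0,\dots,N-1\},
\ee
\be\label{a0}
 \til yx=(-1)^Na_N\cdots a_1=(-1)^N\alpha a_0^{-1},\qquad \hat yx=(-1)^N\beta b_0^{-1}.
\ee
With $c_n=a_n-b_n$ we also have
\begin{subequations}
\begin{align}
 (a_0\til y-b_0\hat y)\,\hat{\til g}&=c_0E_M^T+(a_0\til b_N-b_0\hat a_N)E_N^T,\label{row}\\
 g^{-1}(\hat x\hat a_0-\til x\til b_0)&=E_1(\hat a_0-\til b_0)+E_2(b_1\hat a_0-a_1\til b_0).\label{col}
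\end{align}
\end{subequations}
The last term of (\ref{row}) vanishes by (\ref{mul}) with $n=N$. This gives the first of the relations
\be\label{rel1}
 a_0\til y-b_0\hat y=c_0\hat{\til y},\qquad c_0\,\hat{\til y}x=(-1)^N(\alpha-\beta),
\ee
and the second follows on multiplying by $x$. In particular $c_0$ and $\hat{\til y}x$ are invertible.

For $1\leq n\leq N$ we have $c_n=\hat a_n-\til b_n$, so (\ref{mul}) gives $a_{n+1}c_n=c_{n+1}\hat a_n$ and $b_{n+1}c_n=c_{n+1}\til b_n$. Iterating these and using (\ref{prod}), we find $c_1\hat a_0=a_1c_0$ and $c_1\til b_0=b_1c_0$. Thus $c_1$ is invertible, and subtraction gives $\hat a_0-\til b_0=c_0$. The equation $c_1\hat a_0=a_1c_0$ then becomes $b_1\hat a_0=a_1\til b_0$. Hence (\ref{col}) reduces to
\be\label{rel2}
 \hat x\hat a_0-\til x\til b_0=xc_0 .
\ee

\subsection{Plane waves}\label{pw}
Now let $d=1$. By the \emph{vacuum} we mean the solution $v_n=1$, respectively $z_n=l/p+m/q$. In the Schwarzian case we write $z_n=l/p+m/q+u_n$ and $u_0=-u_1-\dots-u_N$. In both cases $u$ takes values in
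\[
 U=\Bigl\{u\in\mathbb{C}^M:\sum_nu_n=0\Bigr\},\qquad \langle u,u'\rangle=\sum_nu_nu_n',
\]
and near $u=0$ the system is an autonomous $U$-valued equation $Q=0$, with
\be\label{Q}
 Q_n=(p-q)\ln\frac{\hat a_{n+1}-\til b_{n+1}}{a_{n+1}-b_{n+1}}\quad\mbox{(modified)},\qquad
 Q_n=\ln\frac{a_{n+1}\til b_n}{b_{n+1}\hat a_n}\quad\mbox{(Schwarzian)}.
\ee
Expand $Q=Du+\frac12V(u,u)+\cdots$, with $V$ symmetric and bilinear, and let $(Su)_n=u_{n+1}$. The two systems have the same linear part,
\[
 D=p(S-T_q)\Dl_p-q(S-T_p)\Dl_q .
\]
The space $U$ splits into the eigenlines of $S$, which we call \emph{sectors}. They are labelled by the roots $\om\neq1$ of $\om^M=1$. In the sector $\om$ the operator $D$ acts as $D_\om(T_p,T_q)$, where
\be\label{Dw}
 D_\om(X,Y)=-(p-q)XY+(p\om-q)X+(p-q\om)Y-\om(p-q).
\ee
All four coefficients are non-zero. The polynomial is irreducible, since $\om(p-q)^2-(p\om-q)(p-q\om)=pq(\om-1)^2\neq0$. The formal adjoint of $D$ is
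\be\label{adj}
 D^*=(ST_pT_q)^{-1}D .
\ee
The plane wave solutions of $Du=0$ are
\be\label{wave}
 e(k,k')=(k'/k)^nX^lY^m,\qquad X=\frac{p+k'}{p+k},\quad Y=\frac{q+k'}{q+k},\quad k'=\om k .
\ee
By irreducibility, a Laurent polynomial in $X,Y$ that vanishes identically in $k$ is a multiple of $D_\om$. So plane waves span the solutions of $Du=0$ on any rectangle.

We shall need $V$ on pairs of waves. Let $k_1,k_2,k_3$ be distinct $M$-th roots of one generic number. Write $e_{ij}=e(k_i,k_j)$, $k_{ij}=k_j-k_i$, $\rho(k)=(p+k)(q+k)$ and $\rho_i=\rho(k_i)$. Then
\be\label{V}
 V(e_{12},e_{23})=pq(p-q)\,k_{12}k_{23}k_{31}\,\frac{k_2^{\sigma}}{k_1\rho_1\rho_2}\,e_{13},\qquad
 \sigma=\begin{cases}0&\mbox{(modified)},\\1&\mbox{(Schwarzian)}.\end{cases}
\ee
To see this, let a double prime denote the second derivative at $u=0$ along two solutions $\eta,\eta'$ of the linear equation. In the modified case $V=-pqS(\Dl_qa''-\Dl_pb'')$, and on the pair $e_{12},e_{23}$
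\[
 a''=\frac{p\,k_{12}k_{23}}{k_2k_3(p+k_1)(p+k_2)}\,e_{13},\qquad S\Dl_qe_{13}=\frac{k_3k_{13}}{k_1(q+k_1)}\,e_{13}.
\]
In the Schwarzian case $V=(S-T_q)(\ln a)''-(S-T_p)(\ln b)''$, where
\be\label{lna}
 (\ln a_n)''=-p^2\Dl_p\eta_n\Dl_p\eta_n'+p^2\dl_{n0}\langle\Dl_p\eta,\Dl_p\eta'\rangle .
\ee
On the pair $e_{12},e_{23}$ the second term vanishes, and
\[
 (\ln a)''=-\frac{p^2k_{12}k_{23}}{(p+k_1)(p+k_2)}\,e_{13},\qquad (S-T_q)e_{13}=\frac{qk_{13}}{k_1(q+k_1)}\,e_{13}.
\]
The terms with $b$ arise by exchanging $p$ and $q$. In both cases (\ref{V}) now follows from $p/(p+k_2)-q/(q+k_2)=(p-q)k_2/\rho_2$.

On the pair $e_{12},e_{21}$ only the second term of (\ref{lna}) contributes to $V$. So in the Schwarzian case
\be\label{V0}
 V(e_{12},e_{21})_n=-Mk_{12}^2\biggl[\frac{p^2}{(p+k_1)(p+k_2)}-\frac{q^2}{(q+k_1)(q+k_2)}\biggr](\dl_{nN}-\dl_{n0}).
\ee
This vector is independent of $l,m$ and has a non-zero component in every sector.

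\section{Lagrangian structure}\label{lag}
Let $x$ and $y$ now be unconstrained matrix fields, of sizes $Md\times d$ and $d\times Md$, with $\til yx$, $\hat yx$ and $\hat{\til y}x$ invertible. The Lagrangian for the Schwarzian hierarchy is
\be\label{L}
 \cL_{pq}=\alpha\ln\det(\til yx)-\beta\ln\det(\hat yx)-(\alpha-\beta)\ln\det(\hat{\til y}x).
\ee
Varying $x$ and $\hat{\til y}$ in the action $\sum_{l,m}\cL_{pq}$ gives Euler-Lagrange equations that are themselves quad equations:
\begin{subequations}\label{EL}
\begin{align}
 \alpha(\til yx)^{-1}\til y-\beta(\hat yx)^{-1}\hat y&=(\alpha-\beta)(\hat{\til y}x)^{-1}\hat{\til y},\label{E1}\\
 \alpha\hat x(\hat{\til y}\hat x)^{-1}-\beta\til x(\hat{\til y}\til x)^{-1}&=(\alpha-\beta)x(\hat{\til y}x)^{-1}.\label{E2}
\end{align}
\end{subequations}
They are invariant under
\be\label{sym}
 x\rightarrow Cxh,\qquad y\rightarrow h'yC^{-1},
\ee
where $C\in{\rm GL}(Md)$ is constant and $h,h'\in{\rm GL}(d)$ depend arbitrarily on the site.

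\begin{stmt}{A}
Every lift of a solution of the Schwarzian system satisfies (\ref{EL}). Conversely, a solution of (\ref{EL}) that satisfies (\ref{inc}) on the single line $m=0$ is, up to (\ref{sym}), such a lift.
\end{stmt}

The first assertion follows on eliminating $a_0,b_0,c_0$ from (\ref{a0}), (\ref{rel1}) and (\ref{rel2}).

For the converse we first show, by induction on $j<N$, that all products $y\,T_p^iT_q^{j-i}x$ with $0\leq i\leq j$ vanish at every site. It suffices to show that this property passes both ways between $(l+1,m)$ and $(l,m+1)$, and that it holds on $m=0$. Multiply (\ref{E2}) on the left by $(\til yx)^{-1}\til y$, multiply (\ref{E1}) on the right by $\hat x(\hat{\til y}\hat x)^{-1}$, and subtract. The result is
\[
 (\til yx)^{-1}(\til y\til x)(\hat{\til y}\til x)^{-1}=(\hat yx)^{-1}(\hat y\hat x)(\hat{\til y}\hat x)^{-1},
\]
which settles $j=0$. Let $j\geq1$. By (\ref{E2}) and the inductive hypothesis, the $j+1$ products at a given site differ by invertible right factors, so they vanish together. In particular they vanish on $m=0$. Multiplying (\ref{E1}) by $T_p^{j-1}\hat{\til x}$ makes its right side zero, and shows that they vanish at $(l+1,m)$ exactly when they vanish at $(l,m+1)$. This completes the induction.

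The block matrix with entries $(T_p^{i+1}y)(T_p^jx)$, $0\leq i,j\leq N$, is therefore triangular with invertible diagonal. So $(x,T_px,\dots,T_p^Nx)$ is invertible. By choosing $C$ outside countably many hypersurfaces we make its leading principal minors non-zero at all sites. It then factorizes as a block lower unitriangular matrix $g$ times a block upper triangular one.

Let $F_j$ be the span of the columns of $x,\dots,T_p^{j-1}x$, which is also the span of the first $j$ block columns of $g$. Since $y$ annihilates $F_N$, we can choose $h,h'$ so that (\ref{xy}) holds. We have $\til F_j\subset F_{j+1}$ by definition, and $\hat F_j\subset F_{j+1}$ by (\ref{E2}). Hence $g^{-1}\til g$ and $g^{-1}\hat g$ have no blocks below the subdiagonal. This is (\ref{g}) with (\ref{schz}), and its compatibility gives (\ref{mul}) for $1\leq n<N$. The $a_n,b_n$ are invertible because $\til yx,\hat yx$ are. Finally (\ref{E1}) and (\ref{a0}) say that $a_0\til y-b_0\hat y$ is a left multiple of $\hat{\til y}$, which by (\ref{row}) is (\ref{mul}) for $n=N$. This proves (A).

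Substituting (\ref{xy}) into (\ref{L}) gives a Lagrangian in the $z_n$ and the potentials. In the Boussinesq case $N=2$ there is one potential $\zeta=g_{31}$, with $\Dl_p\zeta=z_2\Dl_pz_1$ and $\Dl_q\zeta=z_2\Dl_qz_1$. Then
\[
 \til yx=\zeta-\til\zeta+\til z_2(\til z_1-z_1),
\]
and similarly for the other two shifts.

For $N=d=1$ we have $\til yx=z-\til z$, and (\ref{L}) is the four-point Lagrangian of \cite{ABS,RV} for (\ref{cr}). Logarithms of pairings between row and column vectors were used by Dzhamay \cite{Dz} as generating functions for matrix refactorizations. The unconstrained equations (\ref{EL}) are akin to the Grassmannian maps and lattice magnets of \cite{GV,KIP}. The collinearity of $x,\til x,\hat x$ expressed by (\ref{E2}) is the defining property of the Desargues maps used in \cite{Dol}, and for $N=2$ projective variables of this kind appear in \cite{NPZZ}. What (A) adds is that the Schwarzian hierarchy is exactly the part of this variational system selected by the initial conditions (\ref{inc}).

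\subsection{The symplectic current}
On solutions of (\ref{EL}), and for arbitrary variations,
\be\label{dL}
 \dl\cL_{pq}=\Dl_p\theta_q-\Dl_q\theta_p,\qquad
 \theta_p=\alpha\,\tr\bigl[(\til yx)^{-1}\dl\til y\,x\bigr],\quad \theta_q=\beta\,\tr\bigl[(\hat yx)^{-1}\dl\hat y\,x\bigr].
\ee
So $\Omega_p=-\dl\theta_p$ and $\Omega_q=-\dl\theta_q$ form a conserved current of 2-forms. Any system has Lagrangians of no interest, such as the sum of the squares of its equations, and their currents are exact. We check that the current of (\ref{L}) is not exact, even after restriction to lifts. Scalar solutions are among the matrix ones, so we may take $d=1$.

At the vacuum, the wave $e(k,k')$ lifts to $\dl g=g\phi$, where $\phi$ is strictly lower triangular with $\phi_{ij}=k^{1-i}k'^{\,j}X^lY^m$. Indeed $X(p+k)=p+k'$ shows that $(1+A)\til\phi-\phi(1+A)$ vanishes below the subdiagonal, and likewise for $B$. Let $\dl'g=g\phi'$ correspond to $e(k',k)$. The entries of $(1+A)^{-1}$ are $(-p)^{j-i}$ for $i\geq j$, so with $t=-p/k'$
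\begin{align*}
 \alpha\biggl[\frac{\dl\til y\,\dl'x}{\til yx}-\frac{(\dl\til y\,x)(\til y\,\dl'x)}{(\til yx)^2}\biggr]
 &=\frac{(-1)^N}{p}\sum_{i<j}(-p)^{j-i}\til\phi_{Mi}\phi'_{j1}\\
 &=\frac{(-1)^Nk^2k'X}{pk^M}\biggl[\frac{Mt}{1-t}-\frac{t(1-t^M)}{(1-t)^2}\biggr].
\end{align*}
The contribution of the last fraction is symmetric in $k,k'$. Antisymmetrizing, we get
\be\label{Om}
 \Omega_p(\phi,\phi')=(-1)^N\frac{Mp\,kk'(k'-k)}{k^M(p+k)(p+k')}\neq0 .
\ee

Suppose that $\Omega_p=\Dl_p\nu$ at the vacuum, where the 2-form $\nu$ has bounded stencil and may depend on the site. Evaluate both sides at $m=0$ on two waves with independent parameters, and let $\sX$ be the product of their factors $X$. Then $\nu=\nu_l\sX^l$, where the $\nu_l$ lie in a fixed finite-dimensional space of Laurent polynomials in the $k,X,Y$ of the two waves. Also $\sX\nu_{l+1}-\nu_l$ is independent of $l$. Hence $\nu_{l+1}-\nu_l=\sX^{-l}(\nu_1-\nu_0)$, and finite dimensionality forces this to be zero. So $\Omega_p$ has the factor $\sX-1$, contrary to (\ref{Om}).

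\section{Closure property}\label{clo}
Add a third direction, with shift denoted by a bar, parameter $r$, and $\gamma=r^{-M}$ different from $\alpha,\beta$. If $z$ solves the Schwarzian system in each pair of directions, then (\ref{g}) extends compatibly to the third direction, and the lift satisfies (\ref{EL}) on every plaquette.

\begin{stmt}{B}
On every lift, the action of (\ref{L}) over any oriented quad surface is stationary under variations at interior vertices, and
\be\label{closure}
 \Dl_p\cL_{qr}+\Dl_q\cL_{rp}+\Dl_r\cL_{pq}=0
\ee
modulo the periods $2\pi i(\mathbb{Z}\alpha+\mathbb{Z}\beta+\mathbb{Z}\gamma)$ of the logarithms. For real fields and parameters, with $\ln|\det|$ in (\ref{L}), the relation holds exactly.
\end{stmt}

Stationarity follows from (\ref{dL}), since the contributions of interior edges cancel. For (\ref{closure}), put $y^+=T_pT_qT_ry$ and
\[
 \Theta_q=(y^+\hat x)(\hat{\til y}\hat x)^{-1}(\hat{\til y}x),\qquad
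 \Theta_r=(y^+\bar x)(\bar{\til y}\bar x)^{-1}(\bar{\til y}x).
\]
The coefficient of $\alpha$ on the left of (\ref{closure}) is $\ln\det\Theta_q-\ln\det\Theta_r$. By cyclic symmetry it is enough to show that $\Theta_q=\Theta_r$.

Add the equations (\ref{E2}) on the three faces of the cube that contain $y^+$. The left sides cancel, leaving
\be\label{tet}
 (\alpha-\beta)\bar x(y^+\bar x)^{-1}+(\beta-\gamma)\til x(y^+\til x)^{-1}+(\gamma-\alpha)\hat x(y^+\hat x)^{-1}=0 .
\ee
Modulo the column space of $\til x$, equation (\ref{E2}) on the two faces that contain $x$ and $\til x$ gives
\[
 \alpha\hat x(y^+\hat x)^{-1}\equiv(\alpha-\beta)x\Theta_q^{-1},\qquad
 \alpha\bar x(y^+\bar x)^{-1}\equiv(\alpha-\gamma)x\Theta_r^{-1}.
\]
So (\ref{tet}) becomes $(\alpha-\beta)(\alpha-\gamma)\,x(\Theta_r^{-1}-\Theta_q^{-1})\equiv0$. The matrix $(x,\til x)=g(E_1,E_1+E_2a_1)$ has rank $2d$, and therefore $\Theta_q=\Theta_r$.

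\section{Classification of Lagrangians}\label{cla}
We return to scalar fields and to the notation of Section \ref{pw}. For a rectangle $\Pi\subset\mathbb{Z}^2$, let $\Sigma_\Pi$ be the germ at $u=0$ of the set of solutions on $\Pi$. The four coefficients of $D$ are invertible. So the values of $Q$ on the plaquettes of $\Pi$, together with those of $u$ on any one row and one column, are coordinates on the space of all fields on $\Pi$. Thus $\Sigma_\Pi$ is smooth, and restriction to a smaller rectangle is a submersion. Its tangent vectors are the solutions of $\cD\eta=0$, where $\cD$ is the linearization of $Q$ at the solution $u$.

Let $\Pi(\bl)$ be the square of radius $R$ about the site $\bl=(l,m)$, where $R$ is arbitrary but independent of $\bl$. A linear difference operator $J$ is \emph{local} if $(J\eta)(\bl)$ involves $\eta$ only on $\Pi(\bl)$, with coefficients meromorphic on $\Sigma_{\Pi(\bl)}$. No relation between the coefficients at different sites is assumed. The coordinates above show that a local operator vanishing on $\ker\cD$ equals $K\cD$ for a unique local $K$.

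A \emph{Lagrangian for the system} is a family of analytic functions $\cL(\bl)$ of the field on $\Pi(\bl)$ whose Euler-Lagrange equations hold on solutions of $Q=0$. As in \cite{ALN}, they need not imply $Q=0$. We assume that the Hessian $H$ of the action, restricted to solutions, is a local operator. This holds whenever $\cL$ is holomorphic at the vacuum. It also holds whenever the restricted Hessian is rational in the $v_n$ or $z_n$, wherever its poles lie.

The operator $H$ is symmetric and vanishes on $\ker\cD$. Hence
\be\label{H}
 H=J^*\cD=\cD^*J
\ee
for a local $J$, which maps $\ker\cD$ to $\ker\cD^*$. This map is the symplectic operator of the Lagrangian; compare \cite{Kh} for differential equations and \cite{MWX} for quad equations. We call $\cL$ \emph{trivial} if the map is zero, that is, if $H=\cD^*K\cD$ with $K$ local. This means that along all solutions the action agrees to second order with a quadratic expression in $Q$, which is a kind of Lagrangian that every system possesses.

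With $w_n=\ln v_n$ and $t_n=(q/p)e^{\hat u_n-\til u_n}$, the Lagrangian of \cite{ALN} is
\be\label{ALN}
 \cL_\circ=\sum_{n=0}^N\Bigl\{\Li_2(t_n)+\tfrac14\ln^2(-t_n)+\tfrac12(\hat w_n\til w_{n+1}-\til w_n\hat w_{n+1})+u_n(\til w_n-\hat w_n)\Bigr\}.
\ee
Its derivatives with respect to $w_{n+1}$, $\til w_{n+1}$ and $\hat w_{n+1}$ are
\[
 \hat u_n-\til u_n,\qquad -\frac{Q_n}{p-q}-\hat{\til u}_n+\frac{\til u_n+\til u_{n+1}}2,\qquad
 \frac{Q_n}{p-q}+\hat{\til u}_n-\frac{\hat u_n+\hat u_{n+1}}2 .
\]
So the first variation of its action is $\sum_\bl\langle Q,J_\circ\dl u\rangle$, and its symplectic operator is
\be\label{J0}
 J_\circ=\frac{(1-S^{-1})^{-1}(T_q-T_p)}{p-q},\qquad J_\circ e(k,k')=\frac{k'}{\rho(k)}\,e(k,k').
\ee

Let $\cW$ be the space of all local operators that map $\ker\cD$ to $\ker\cD^*$, modulo those that vanish on $\ker\cD$.

\begin{stmt}{C}
For the modified system with $N\geq1$ we have $\cW=\mathbb{C}J_\circ$. Every Lagrangian for it is therefore a constant multiple of (\ref{ALN}) plus a trivial one. For the Schwarzian system with $N\geq2$ we have $\cW=0$, and every Lagrangian in $z_1,\dots,z_N$ is trivial.
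\end{stmt}

We first reduce the problem to operators at the vacuum, and then test these on resonant waves. The use of resonances as obstructions is an idea of Zakharov and Schulman \cite{ZS}, who applied it to integrals of motion.

\subsection{Reduction to the vacuum}\label{red}
An element of $\cW$ is the same as a family of $U$-valued meromorphic 1-forms $\chi(\bl)$ on $\Sigma_{\Pi(\bl)}$ with $\cD^*\chi=0$.

\emph{Step 1: the forms $\chi(\bl)$ are holomorphic.} Evaluate on plane waves. The sector $\om$ of the cotangent space of $\Sigma_{\Pi(\bl)}$ at the vacuum is then identified with $X^lY^m\mathcal{E}$, where $\mathcal{E}$ is a fixed finite-dimensional space of rational functions of $k$. Ratios of elements of $\mathcal{E}$ have bounded degree. On the other hand $X^lY^m$ has degree $|l|+|m|$, because $-p,-p/\om,-q,-q/\om$ are distinct. So if $\bl,\bl'$ are far enough apart, the two cotangent spaces meet only in zero. Coordinates on $\Sigma_{\Pi(\bl)}$ and $\Sigma_{\Pi(\bl')}$ are then disjoint parts of one coordinate system on a larger $\Sigma_\Pi$.

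Suppose that an irreducible germ $f$ divides the denominator of some $\chi(\bl)$. Up to a unit, $f$ is a function on $\Sigma_{\Pi(\bl)}$ vanishing at the vacuum. It cannot have this property for two disjoint sets of coordinates, as we see by setting one set to zero. So only finitely many $\chi(\bl)$ have a pole along $f$. Take the lexicographically largest such $\bl$. The equation $\cD^*\chi=0$ expresses $\chi(\bl)$, with holomorphic coefficients, through the forms at $(l+1,m)$, $(l,m+1)$ and $(l+1,m+1)$. None of these has a pole along $f$, which is a contradiction.

\emph{Step 2: $\chi$ is determined by its value at the vacuum.} Suppose that $\chi\neq0$ vanishes there, and let $j\geq1$ be the least order of vanishing among the $\chi(\bl)$. The terms of order $j$ are $(j+1)$-linear forms on $\ker D$, and as a function of $\bl$ they are annihilated by $D^*$, hence by $D$. Evaluate them on $j+1$ plane waves, in fixed sectors and with independent parameters $k_0,\dots,k_j$. Each sector component of the result has the form $c(l,m)\sX^l\sY^m$, where $\sX=\prod_iX_i$, $\sY=\prod_iY_i$, and the $c(l,m)$ lie in a fixed finite-dimensional space of rational functions.

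The Jacobian of $\ln\sX,\ln\sY$ with respect to $k_0,k_1$ has a pole at $k_0=-p$, so $\sX,\sY$ are algebraically independent. Choose a basis over $\mathbb{C}(\sX,\sY)$ for the span of the $c(l,m)$. Scale it so that their coordinates are polynomials in $\sX,\sY$, necessarily of bounded degree. If $c\neq0$, take a coordinate that is not always zero, and the lexicographically largest monomial that occurs in it at any site. In the equation
\be\label{ceq}
 D_\om(\sX T_p,\sY T_q)\,c=0,
\ee
where $\om$ is the sector of the component, $\sX\sY$ times this monomial arises only from the first term of (\ref{Dw}). The coefficient of the monomial thus vanishes at every site, a contradiction. So $c=0$. Since plane waves span, the terms of order $j$ vanish, contrary to the choice of $j$.

\emph{Step 3: for fixed $R$ the elements of $\cW$ form a finite-dimensional space $\cW_R$.} At the vacuum, evaluate $\chi$ on a wave of the sector $\om$ and take the component in the sector $\om'$. The result is $c(l,m)X^lY^m$, with $c(l,m)\in\mathcal{E}$ and $D_{\om'}(XT_p,YT_q)c=0$. In a basis of $\mathcal{E}$ this is a system $P(T_p,T_q)c=0$, where $P$ is a polynomial matrix independent of $k$.

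For $\xi=(\xi_1,\xi_2)\in(\mathbb{C}^*)^2$, the matrix $P(\xi)$ is injective unless $D_{\om'}(\xi_1X,\xi_2Y)$ vanishes identically in $k$, that is, unless
\be\label{match}
 D_{\om'}(\xi_1X,\xi_2Y)=\xi_1\xi_2D_\om(X,Y)
\ee
as polynomials. This requires
\[
 \xi_1=\frac{p-q\om'}{p-q\om},\qquad \xi_2=\frac{p\om'-q}{p\om-q},\qquad \xi_1\xi_2=\frac{\om'}{\om},
\]
and hence $\om'+1/\om'=\om+1/\om$. The possibilities are
\be\label{xi}
 \om'=\om,\quad \xi=(1,1);\qquad\mbox{or}\qquad
 \om'=\om^{-1}\neq\om,\quad \xi_1=\frac{p\om-q}{\om(p-q\om)},\quad \xi_1\xi_2=\om^{-2}.
\ee
The maximal minors of $P$ annihilate every coordinate of $c$, and they have finitely many common zeros. By the Nullstellensatz they generate an ideal of finite codimension in the ring of Laurent polynomials. So the possible $c$ form a finite-dimensional space, and Step 2 gives the claim.

In the second case of (\ref{xi}), $\xi$ determines $\om$. Indeed it determines $\om^2$, and the values of $\xi_1$ for $\om$ and $-\om$ agree only if $pq(\om^2-1)=0$.

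\subsection{Resonances}
The system is autonomous in $u$. So translating the explicit dependence on $l$ and $m$ defines commuting invertible operators $\tau_p,\tau_q$ on $\cW_R$. If $\cW_R\neq0$ they have a common eigenvector, with eigenvalues $\xi_1,\xi_2$. It is represented by $\xi_1^l\xi_2^m$ times an autonomous holomorphic operator, and we expand this product as $J=J_0+J_1(u)+\cdots$.

Consider the entry of $J_0$ from the sector $\om$ to the sector $\om'$. Unless (\ref{match}) holds, it is a multiple of $D_\om$, and we remove it by subtracting a multiple of $\cD$ from $J$. Then (\ref{adj}) and (\ref{match}) give
\[
 D^*J_0=J_0'D,\qquad J_0'=\xi_1\xi_2(ST_pT_q)^{-1}J_0 .
\]
Let $Du=D\eta=0$. To first order in $\varepsilon$, the field $\varepsilon u$ is a solution, and $\eta+\varepsilon\eta_1$ lies in $\ker\cD$ if $D\eta_1=-V(u,\eta)$. The first order of $\cD^*J(\eta+\varepsilon\eta_1)=0$ is
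\[
 D^*J_1(u)\eta+V(u,\cdot)^*J_0\eta=J_0'V(u,\eta).
\]
Now let $\eta,u,\eta'\in\ker D$ be constant vectors times exponentials in $l,m$, and suppose that the three exponentials have product $\xi_1^{-l}\xi_2^{-m}$. Pair the last equation with $\eta'$. Every term is then independent of the site, so adjoints can be moved across without summation. The first term drops out, and we obtain the resonance condition
\be\label{res}
 \langle V(u,\eta'),J_0\eta\rangle=\langle\eta',J_0'V(u,\eta)\rangle .
\ee

\emph{The eigenvalues are $\xi=(1,1)$.} Otherwise, since $J_0\neq0$ by Step 2, we are in the second case of (\ref{xi}). Then $M\geq3$, and $J_0$ has a single entry, from $\om$ to $\om^{-1}$. Take $k_3=\om k_1$, $\eta=e_{12}$, $u=e_{23}$ and $\eta'=\om^n(\xi_1X)^{-l}(\xi_2Y)^{-m}$, where $X,Y$ belong to $e_{13}$. Then $D\eta'=0$ by (\ref{match}) and (\ref{adj}). The left side of (\ref{res}) is zero, since $k_2/k_1\neq\om$. By (\ref{V}) it follows that $J_0e_{13}=0$. So $J_0$ vanishes on $\ker D$, which Step 2 excludes.

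Hence $J_0$ preserves the sectors, and $J_0e(k,k')=s(k,k')e(k,k')$. In each sector $s$ is a Laurent polynomial in $X,Y$. It is therefore finite, also at $k=0$ and $k=\infty$, unless $k$ or $k'$ equals $-p$ or $-q$.

\emph{The case $N\geq2$.} Write $s_{ij}=s(k_i,k_j)$, so that $J_0'e_{ij}=s_{ij}\,k_i\rho_i(k_j\rho_j)^{-1}e_{ij}$. Apply (\ref{res}) to $(\eta,u,\eta')=(e_{12},e_{23},e_{31})$ and to $(e_{12},e_{31},e_{23})$. By (\ref{V}),
\[
 s_{12}\frac{k_3^\sigma}{k_2\rho_2\rho_3}=s_{13}\frac{k_2^\sigma}{k_3\rho_2\rho_3}=s_{32}\frac{k_1^\sigma}{k_2\rho_1\rho_2}.
\]
So $s_{ij}\rho_ik_i^{-\sigma}k_j^{-\sigma-1}$ is unchanged when either index is replaced by a third one. As $M\geq3$, such replacements connect all ordered pairs of distinct roots. Therefore
\be\label{phi}
 s(k,k')=\varphi(k^M)\,\frac{k^\sigma k'^{\,\sigma+1}}{\rho(k)},
\ee
with one rational function $\varphi$ for all sectors. Among the $M$-th roots of any $\mu\neq0,\infty$, at most one equals $-p$ or $-q$. Choosing $k,k'$ among the others shows that $\varphi$ is finite at $\mu$. It remains to examine $\mu=0$ and $\mu=\infty$.

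For the modified system, (\ref{phi}) gives $\varphi(k^M)=O(k^{-1})$ at $k=0$ and $\varphi(k^M)=O(k)$ at $k=\infty$. A pole of $\varphi$ would have order at least $M$ in $k$, so $\varphi$ is constant. By (\ref{J0}) and Step 2, $J$ is a multiple of $J_\circ$.

For the Schwarzian system we use one more resonance: $\eta=e_{12}$, $u=e_{21}$, and $\eta'$ any constant vector. Since $Q$ involves only differences of $u$, we have $V(u,\eta')=0$. So $J_0'$ annihilates the vector (\ref{V0}), which means that $s$ vanishes at $k=0$ in every sector. Now (\ref{phi}) gives $\varphi(k^M)=O(k^{-2})$ at $k=0$, and since $M\geq3$ there is no pole. At $k=\infty$ it gives $\varphi(k^M)=O(k^{-1})$. Hence $\varphi=0$, there is no eigenvector, and $\cW_R=0$ for all $R$. This proves the Schwarzian part of (C).

\emph{The modified system with $N=1$.} Here
\[
 \frac{Q_0}{p-q}=u_0-\hat{\til u}_0+F(\til u_0-\hat u_0),\qquad F(t)=\ln\frac{p-qe^t}{pe^t-q}.
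\]
The function $F$ is odd, and $F'''(0)=-2pq(p+q)/(p-q)^3\neq0$. So $V=0$. On three waves $e_k=e(k,-k)$, the third derivative $V_3$ of $Q$ is their product times a non-zero constant multiple of $\prod\kappa(k)$, where $\kappa(k)=k/\rho(k)$.

Repeat the derivation of (\ref{res}) at the solution $\varepsilon u+\varepsilon'u'$, with $\varepsilon^2=\varepsilon'^2=0$. The coefficient of $\varepsilon\varepsilon'$ gives (\ref{res}) with $V_3(u,u',\cdot)$ in place of $V(u,\cdot)$. Take $(\eta,u,u',\eta')=(e_k,e_{-k},e_h,e_{-h})$ with $k,h$ independent. Since $J_0'e_h=s(h,-h)\kappa(-h)\kappa(h)^{-1}e_h$, the condition reads
\[
 s(k,-k)/\kappa(k)=s(h,-h)/\kappa(h).
\]
Again $J$ is a multiple of $J_\circ$.

\emph{Generalized eigenvectors.} For the modified system we have shown that every common eigenvector lies in $\mathbb{C}J_\circ$. If $\cW_R$ were larger, it would contain $J\notin\mathbb{C}J_\circ$ with $(\tau_p-1)J=\lambda_1J_\circ$ and $(\tau_q-1)J=\lambda_2J_\circ$, for constants $\lambda_1,\lambda_2$. At the vacuum, the component of $Je(k,k')$ in the sector $\om=k'/k$ would be
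\[
 \Bigl[(\lambda_1l+\lambda_2m)\frac{k'}{\rho(k)}+s'(k)\Bigr]X^lY^m
\]
for some function $s'$. This is annihilated by $D$ only if $D_\om$ divides $(\lambda_1X\partial_X+\lambda_2Y\partial_Y)D_\om$. The latter polynomial has degree at most one in each variable and no constant term, so it is zero. Hence $\lambda_1=\lambda_2=0$, and $J$ is an eigenvector after all. This contradiction completes the proof of (C).

\subsection{The nine-point equation}
For $N=2$, eliminating $z_2$ gives an equation for $z_1$ on a $3\times3$ stencil, the scalar lattice Schwarzian Boussinesq equation \cite{N97,XN}. Write it as $G=0$, with $G$ an irreducible polynomial centred at $\bl$. It follows from (C) that \emph{$\Lambda G$ is not the Euler-Lagrange expression of a Lagrangian in $z_1$, for any multiplier $\Lambda$ of bounded stencil that is meromorphic and non-zero on solutions.}

At the vacuum, a linear relation among values of $\dl z_1$ alone must be divisible by $D_\om D_{\om^2}$. So there is none on a plaquette, and only one on the nine points. Thus the four values of $z_1$ on a plaquette are independent, and the nine values fill an open part of the hypersurface $G=0$. In particular $dG\neq0$ on generic solutions.

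A Lagrangian as described would be one for the two-component system. Its Hessian $H$ would be non-zero, have a $3\times3$ stencil, and act on $\dl z_1$ only. By (C), $H=\cD^*K\cD$. The corner coefficients of $\cD$ are invertible, so comparing extreme shifts shows that $K$ contains no shifts. For the same reason $\cD^*$ is injective on finitely supported fields, so $K\cD$ also acts on $\dl z_1$ only. The rows of $K\cD$ are then relations among the values of $\dl z_1$ on a plaquette. Hence $K\cD=0$ and $H=0$, a contradiction.

\section{Further remarks}\label{rem}
Formula (\ref{phi}) indicates why the cross-ratio equation is an exception. The choice $\varphi(\mu)=1/\mu$ is compatible with the bound $\varphi(k^M)=O(k^{-2})$ only when $M=2$. For $N=2$ the Lagrangian (\ref{L}) uses one potential, and (C) shows that this number cannot be reduced. For $N\geq3$ we have not determined the least number of potentials needed.

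Statements (A) and (B) hold for matrices of any size, whereas (C) concerns scalar fields. The classification also leaves out Lagrangians whose Hessian on solutions is branched or essentially singular at the vacuum.

The closure relation was not assumed anywhere in Section \ref{cla}. For the modified hierarchy, the equation on a single 2-dimensional lattice therefore already singles out, up to a factor and trivial terms, the Lagrangian that was shown in \cite{ALN} to be closed.

\end{document}
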